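\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Unbounded divisibility of graphs with no long hole and graphs with a
forbidden induced tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-division of a graph is a colouring of its vertices with $k$ colours in
which no maximum clique is monochromatic. Ho\`ang and McDiarmid introduced this
notion as a route to exponential bounds on the chromatic number [Discrete Math.
242 (2002), 145--156]. A bounded number of colours suffices when an induced path
is forbidden, and it has been conjectured that the same holds when all long
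holes are forbidden, and when any fixed forest is forbidden. We disprove both
conjectures. For every $k$, we construct a graph that has no $k$-division and no
hole of length at least~7. We then construct a graph that has no $k$-division
and no induced copy of a certain subdivided star, which does not depend on $k$.
The first construction also shows that, for every $k\geq5$, a minimally
non-$k$-divisible graph can have a clique cutset.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. A \emph{clique} is a
set of pairwise adjacent vertices. We write $\omega(G)$ for the size of a
maximum clique of $G$, and $\chi(G)$ for the chromatic number. A
\emph{$k$-colouring} is any map from $V(G)$ to $[k]$. It is a
\emph{$k$-division} if no maximum clique is monochromatic. A graph is
\emph{$k$-divisible} if each of its induced subgraphs with at least one edge has
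a $k$-division. By induction on the clique number, a $k$-divisible graph
satisfies $\chi(G)\leq k^{\omega(G)-1}$.

A \emph{hole} is an induced cycle of length at least~4. A graph is
\emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We denote by
$2K_2$ the disjoint union of two edges, and by $S_t$ the tree obtained from the
star $K_{1,t}$ by subdividing every edge once.

Folkman~\cite{Folkman} proved that, for every $k$, some graph with an edge has
no $k$-division. Ho\`ang and McDiarmid~\cite{HM} studied divisibility under
restrictions on induced subgraphs. Their best-known conjecture says that graphs
with no odd hole are 2-divisible (see also~\cite[12.14]{SS}). Two companion
conjectures~\cite{HM,RS} strengthen Gy\'arf\'as' conjecture on long holes and
the Gy\'arf\'as--Sumner conjecture~\cite{Gyarfas}.\footnote{These two
conjectures and their attribution are quoted from memory. As we recall them, the
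proposed values are $k=\ell-2$ and $k=|V(H)|$. We state and refute the weaker
forms with $k$ unspecified, so nothing below depends on the exact wording.}

\begin{conjecture}
\label{conj:holes}
For every $\ell\geq4$ there is $k$ such that every graph with no hole of length
at least $\ell$ is $k$-divisible.
\end{conjecture}

\begin{conjecture}
\label{conj:forest}
For every forest $H$ there is $k$ such that every $H$-free graph is
$k$-divisible.
\end{conjecture}

Gravier, Ho\`ang and Maffray~\cite{GHM} proved Conjecture~\ref{conj:forest} when
$H$ is a disjoint union of paths, even with maximal cliques in place of maximum
cliques. The conjecture on odd holes holds for claw-free graphs~\cite{HM},
banner-free graphs~\cite{Banner} and $P_5$-free graphs~\cite{CS}. Recently,
Chen, Lan and Zhong~\cite{CLZ} proved that graphs with no even hole are
3-divisible. Chen, Hu, Wu and Xu~\cite{CHWX} used partitions into sets of
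smaller clique number to obtain $\chi\leq2^{4\omega(\log_2\omega)^2}$ for graphs
with no odd hole.

The closest negative result is due to Charbit, Penev, Thomass\'e and
Trotignon~\cite{CPTT}. By gluing cobipartite graphs along cliques, they built
perfect graphs in which every $k$-colouring has a monochromatic \emph{maximal}
clique. This does not affect the conjectures above, since perfect graphs are
2-divisible.

We show that Conjecture~\ref{conj:holes} fails for every $\ell\geq7$
(Theorem~\ref{thm:holes}), and that Conjecture~\ref{conj:forest} fails for
$H=S_{65}$ (Theorem~\ref{thm:tree}). In both classes the chromatic number is
bounded by a function of the clique number, by theorems of Chudnovsky, Scott and
Seymour~\cite{CSS} and of Kierstead and Penrice~\cite{KP}. We do not settle the
conjecture on odd holes. However, every odd hole in our first family has
length~5, so permitting this single length already makes every constant number
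of colours insufficient. Table~\ref{t:results} places the results among the
earlier ones.

\begin{table}[t]
\caption{Values of $k$ for which every graph of a class is $k$-divisible.}
\label{t:results}
\centering
\begin{tabular}{|l||l|}
\hline
{\bf Forbidden induced subgraphs} & {\bf Divisibility}\\
\hline\hline
Even holes & $k=3$~\cite{CLZ}\\
Odd holes & $k=2$ conjectured~\cite{HM}\\
Odd holes of length at least 7 & no $k$ (Theorem~\ref{thm:holes})\\
Holes of length at least 7 & no $k$ (Theorem~\ref{thm:holes})\\
\hline
A fixed disjoint union of paths & some $k$~\cite{GHM}\\
The tree $S_{65}$ & no $k$ (Theorem~\ref{thm:tree})\\
\hline
\end{tabular}
\end{table}

Both constructions use one auxiliary graph. As in Ne\v{s}et\v{r}il and
R\"odl~\cite{NR}, its large cliques follow the edges of a hypergraph without
short cycles. Its non-adjacencies are so sparse that it is $2K_2$-free, and in
exchange it forces only monochromatic cliques of \emph{almost} maximum size. The
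two constructions close this gap in different ways.

Section~\ref{sec:auxiliary} describes the auxiliary graph.
Section~\ref{sec:holes} treats long holes and Section~\ref{sec:tree} treats
trees; they are independent of each other. Section~\ref{sec:final} discusses the
remaining cases.

\section{An auxiliary $2K_2$-free graph}
\label{sec:auxiliary}

By an \emph{$r$-uniform hypergraph} we mean a collection of ordered $r$-tuples
of distinct elements, called \emph{hyperedges}. We often treat a hyperedge as a
set. A \emph{cycle of length $\ell\geq2$} consists of distinct hyperedges
$e_1,\ldots,e_\ell$ and distinct elements $w_1,\ldots,w_\ell$ with
$w_i\in e_i\cap e_{i+1}$, indices modulo $\ell$. A hypergraph is \emph{sparse}
if it has no cycle of length at most~5. For $r=2$, this is an orientation of a
simple graph of girth at least~6. The next lemma is a form of the deletion
argument of Erd\H{o}s and Hajnal~\cite{EH}.

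\begin{lemma}
\label{lem:random}
Let $r\geq2$ and $m,d\geq1$ be integers, and let $\gamma>0$. On every
sufficiently large set $W$ there is a sparse $r$-uniform hypergraph, with a
\emph{type} in $[m]$ assigned to each hyperedge, that has the following
property. For every type $c$ and all sets $U_1,\ldots,U_r\subseteq W$ of size at
least $\gamma|W|$, more than $d|W|$ hyperedges of type $c$ lie in
$U_1\times\cdots\times U_r$.
\end{lemma}
\begin{proof}
Let $N=|W|$ and fix an integer $M\geq8(r+d)\gamma^{-r}$. For each type, draw
$MN$ tuples from $W^r$, uniformly and independently. For fixed
$c,U_1,\ldots,U_r$, Chernoff's bound shows that the probability of having fewer
than $4(r+d)N$ draws of type $c$ in the product is at most $\exp(-rN)$. There
are at most $m2^{rN}$ choices, so with probability tending to~1 this happens for
none of them.

The expected number of draws with a repeated entry is at most $mMr^2$. The
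expected number of cycles of length $\ell$ formed by the other draws is at most
$(mMN)^\ell N^\ell(r^2/N^2)^\ell=(mMr^2)^\ell$. By Markov's inequality, with
probability tending to~1 we can remove all repeated entries and all cycles of
length at most~5 by deleting at most $N$ draws. The remaining draws form the
required hypergraph.
\end{proof}

Two distinct elements are \emph{linked} if some hyperedge contains both. In a
sparse hypergraph that hyperedge is unique. We also use the following fact.
\begin{itemize}
\item[($*$)] If three or four distinct elements of a sparse hypergraph are
arranged cyclically and consecutive ones are linked, then all of them lie in one
hyperedge.
\end{itemize}
Indeed, the elements and the linking hyperedges form a closed walk of length at
most~8 in the incidence graph, so the edges of the walk form a tree. Each
element is visited once, and hence is entered and left through the same
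hyperedge.

We now define the auxiliary graph $Y$. It depends on the following data.
\begin{itemize}
\item Positive integers $k,u,\beta$, and a sparse $q$-uniform hypergraph $\E$ on
a set $I$, whose elements we call \emph{regions}. We put
\[
n=2ku \qquad\text{and}\qquad \sigma=2\beta|I|.
\]
\item Pairwise disjoint sets $V_i$, $i\in I$, each consisting of $n$
\emph{cells}. We put $V=\bigcup_{i\in I}V_i$, and $V_e=\bigcup_{i\in e}V_i$ for
$e\in\E$.
\item A sparse digraph $F$ on $V$ that has an arc from $U$ to $U'$ whenever
$U,U'\subseteq V$ have size at least $\beta$.
\end{itemize}
By Lemma~\ref{lem:random} with $r=2$, such a digraph exists if
$\beta\geq\gamma|V|$ for a fixed $\gamma>0$ and $|V|$ is large enough.

A \emph{pattern} of a hyperedge $e$ is a set $T\subseteq V_e$ with
$|T\cap V_i|=u$ for every $i\in e$. For each $e$, fix an arbitrary linear order
on its patterns.

A vertex $x$ of $Y$ consists of a cell $v\in V_i$ together with, for every
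hyperedge $e$ containing $i$, a pattern $T_e(x)$ of $e$ that contains $v$. Every
such choice gives a vertex. We say that $x$ lies in cell $v$ and in region $i$,
and we call $T_e(x)$ its \emph{$e$-label}. Let $X_i$ be the set of vertices in
region $i$, and let $X_e=\bigcup_{i\in e}X_i$. Adjacency is defined as follows.
\begin{itemize}
\item Two vertices in the same cell are non-adjacent.
\item Let $x\in X_i$ and $y\in X_j$ with $i\neq j$, and suppose that $F$ has an
arc from the cell of $x$ to the cell of $y$. Then $x$ and $y$ are adjacent if,
and only if, some hyperedge $e$ contains $i$ and $j$, and $T_e(x)\leq T_e(y)$.
\item All other pairs of vertices are adjacent.
\end{itemize}

For a pattern $T$ of $e$, the set $L(e,T)=\{x\in X_e: T_e(x)=T\}$ is a
\emph{layer} of $e$. It induces a complete multipartite graph with one part for
each of the $qu$ cells of $T$. A clique of size $qu$ in a layer of $e$ is a
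\emph{full clique} of $e$.

\begin{lemma}
\label{lem:structure}
The graph $Y$ has the following properties.
\begin{itemize}
\item It is $2K_2$-free and $C_5$-free.
\item Every clique with more than $n+\sigma$ vertices has all but at most
$\sigma$ of its vertices in one layer.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the complement of $Y$ has a hole $x_1\cdots x_\ell$ with
$\ell\in\{4,5\}$. Consecutive vertices lie in cells that are equal or joined in
$F$, and non-consecutive vertices lie in distinct cells. If at least three cells
occur, they form a cycle of length at most~5 in $F$, which is impossible. Hence
$\ell=4$, and we may assume that $x_1,x_2$ lie in a cell $v$, that $x_3,x_4$ lie
in a cell $v'$, and that $F$ has an arc from $v$ to $v'$. In $Y$, the pairs
$x_1x_3$ and $x_2x_4$ are edges, while $x_2x_3$ and $x_1x_4$ are not. So the two
cells belong to distinct regions of a hyperedge $e$, and
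\begin{equation}
\label{eq:chain}
T_e(x_1)\leq T_e(x_3)<T_e(x_2)\leq T_e(x_4)<T_e(x_1),
\end{equation}
a contradiction.

Now let $C$ be a clique. It has at most one vertex in each cell. Call a region
$i$ \emph{heavy} if $|C\cap X_i|\geq2\beta$. If at most one region is heavy,
then $|C|\leq n+\sigma$. Suppose that at least two are heavy. For any two heavy
regions, $F$ has an arc between cells that $C$ occupies in them, so the two
regions are linked. By~($*$), all heavy regions lie in one hyperedge $e$.

For a heavy region $i$, sort $C\cap X_i$ by $e$-label. Let $a_i$ be the label of
the $\beta$-th vertex from the bottom and $b_i$ the label of the $\beta$-th
vertex from the top, so that $a_i\leq b_i$. If $j$ is another heavy region, then
$F$ has an arc from the cell of one of the top $\beta$ vertices in region $i$ to
the cell of one of the bottom $\beta$ vertices in region $j$. These two vertices
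are adjacent, so $b_i\leq a_j$. By symmetry $b_j\leq a_i$. Thus all the labels
$a_i,b_i$ equal one pattern $T$. Every region, heavy or not, contains fewer than
$2\beta$ vertices of $C\setminus L(e,T)$, which proves the second assertion.
\end{proof}

\begin{lemma}
\label{lem:colouring}
For every $k$-colouring of $V(Y)$, we can give a colour in $[k]$ to each region
and mark at most $2k|I|$ hyperedges as \emph{spoiled} so that the following
holds. If $e$ is not spoiled and all its regions have colour $c$, then $e$ has a
full clique whose vertices all have colour $c$.
\end{lemma}
\begin{proof}
Let $v\in V_i$ and $i\in e$. Say that a colour $c$ \emph{fails} at $(v,e)$ if
there is a pattern $T$ of $e$ containing $v$ such that no vertex in cell $v$
with $e$-label $T$ has colour $c$.

We claim that, for every cell $v$, some colour $c(v)$ fails at $(v,e)$ for fewer
than $k$ hyperedges $e$. Otherwise we can greedily choose distinct hyperedges
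$e_1,\ldots,e_k$ such that each colour $c$ fails at $(v,e_c)$, with witnessing
pattern $T^c$. Labels for distinct hyperedges are chosen independently, so cell
$v$ contains a vertex $x$ with $T_{e_c}(x)=T^c$ for all $c\in[k]$. This vertex
has none of the $k$ colours, which proves the claim.

In each region $i$, select $n/k=2u$ cells $v$ with the same value of $c(v)$, and
give this colour to $i$. Say that $i$ spoils a hyperedge $e\ni i$ if the colour
fails at $(v,e)$ for more than $u$ selected cells $v$. The selected cells have
fewer than $2uk$ such failures in total, so $i$ spoils fewer than $2k$
hyperedges.

Suppose that no region spoils $e$ and that all its regions have colour $c$. In
each region of $e$, take $u$ cells $v$ such that $c$ does not fail at $(v,e)$.
These cells form a pattern $T$. Each of them contains a vertex of colour $c$
with $e$-label $T$, and these vertices form a full clique.
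\end{proof}

\section{Unbounded divisibility of graphs with no long hole}
\label{sec:holes}

In this section $q=4k$. We first show that every full clique, after losing a few
vertices, is a maximum clique of one of relatively few induced subgraphs of $Y$.
The proof adapts the usual way of finding an expander by deleting a largest
non-expanding set. For $P\subseteq V(Y)$, we write $\omega(P)$ for
$\omega(Y[P])$.

\begin{lemma}
\label{lem:pieces}
Suppose that $q=4k$ and $\sigma\leq u$. For every hyperedge $e$ there are at
most $(6qn/\sigma)^\sigma$ pairwise disjoint subsets of $X_e$, called the
\emph{pieces} of $e$, with the following properties.
\begin{itemize}
\item Every piece $P$ satisfies $qu-\sigma\leq\omega(P)\leq qu$.
\item For every full clique $C$ of $e$ there is a piece $P$ with
$|C\cap P|=\omega(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
Throughout the proof, we consider only arcs of $F$ between distinct regions of
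$e$. Fix a pattern $T$ of $e$. For disjoint sets $A,B\subseteq V_e$, let
$N[A,B]$ consist of the cells of $T$ that belong to $A\cup B$, or are
out-neighbours of a cell of $A$, or are in-neighbours of a cell of $B$. The
\emph{size} of the pair $(A,B)$ is $|A|+|B|$, and the pair is \emph{poor} if
$|N[A,B]|\leq|A|+|B|$.

No poor pair has size in the interval $[\sigma,2\sigma]$. Indeed, if the size is
at least $\sigma\geq2q\beta$, then $A$ or $B$ has at least $\beta$ cells in some
region $i\in e$. By the choice of $F$, fewer than $\beta$ cells of
$T\setminus V_i$ lie outside $N[A,B]$. Hence
$|N[A,B]|>(q-1)u-\beta\geq2\sigma$.

The pair $(\emptyset,\emptyset)$ is poor. Choose a largest poor pair $(A,B)$
among those of size less than $\sigma$, and put $E_T=A\cup B$. We claim that
\begin{equation}
\label{eq:prune}
|C|\leq|T\setminus E_T|
\end{equation}
for every clique $C\subseteq X_e$ that avoids the cells of $E_T$ and has at most
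$\sigma$ vertices outside $L(e,T)$.

Let $A'$ be the set of cells of the vertices $x\in C$ with $T_e(x)>T$, and let
$B'$ be the set of cells of those with $T_e(x)<T$. If both sets are empty, then
\eqref{eq:prune} is immediate. Otherwise $(A\cup A',B\cup B')$ is larger than
$(A,B)$ and has size less than $2\sigma$, so it is not poor. Since
$N[A\cup A',B\cup B']=N[A,B]\cup N[A',B']$, we obtain
\[
\bigl|N[A',B']\setminus N[A,B]\bigr|>|A'|+|B'|.
\]
The set on the left lies in $T\setminus E_T$. None of its cells contains a
vertex of $C\cap L(e,T)$, because such a vertex would be non-adjacent to a
vertex of $C$ in a cell of $A'\cup B'$. Thus
$|C\cap L(e,T)|<|T\setminus E_T|-|A'|-|B'|$, and \eqref{eq:prune} follows.

The \emph{signature} of $T$ is the pair $(E_T,T\cap E_T)$. The number of
signatures is at most
\[
2^\sigma\sum_{j\leq\sigma}\binom{qn}{j}\leq(6qn/\sigma)^\sigma.
\]
For each signature $(E,E')$ that occurs, define a piece $P$ as the set of
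vertices of $X_e$ whose $e$-label has this signature and whose cell is not in
$E$. The pieces are pairwise disjoint. If $T$ has signature $(E,E')$, then every
full clique in $L(e,T)$ has exactly $qu-|E'|$ vertices in $P$.

Since $|E'|\leq\sigma$, it remains to show that every clique $C\subseteq P$ has
at most $qu-|E'|$ vertices. This holds if $|C|\leq n+\sigma$, because
$n+2\sigma\leq qu$. Otherwise Lemma~\ref{lem:structure} gives a layer $L(e',T)$
containing all but at most $\sigma$ vertices of $C$. More than $n$ vertices of
$C$ lie in this layer, so $e$ and $e'$ share two regions, and $e'=e$. The
pattern $T$ is the $e$-label of a vertex of $P$, so its signature is $(E,E')$.
Now \eqref{eq:prune} applies.
\end{proof}

Next we attach a clique $K$ to $Y$. Each piece is joined to its own subset of
$K$, which raises its clique number to a common value $w$. If a colour is
suitably placed on $K$, a full clique of that colour then yields a monochromatic
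clique of size $w$.

\begin{lemma}
\label{lem:gadget}
For every $k\geq2$ there is a positive integer $h$ with the following property.
Let $0<\delta\leq1/(2h)$, and let $w$ be a sufficiently large integer such that
$s=\delta w$ and $(w-s)/(4k)$ are integers. Then there is a graph $Z$, with a
clique $K$ of size $hs$, that satisfies the following.
\begin{itemize}
\item $Z-K$ is $2K_2$-free and $\omega(Z)\leq w$.
\item For every non-empty $J\subseteq[k]$ there is a map $\varphi_J\colon K\to J$
such that every $k$-colouring of $Z$ extending $\varphi_J$ has a monochromatic
clique of size $w$, or a clique containing $s$ vertices of each of $|J|+1$
distinct colours.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:random} with $r=q=4k$, $m=k$, $d=2k$ and $\gamma=1/k$. This
gives a hypergraph $\E$ on a set $I$, with types in $[k]$. Put $h=2|\E|+k|I|$,
and note that $h\geq4k+1$.

Given $\delta$, choose $0<\rho\leq\delta/12$ with
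$\rho\ln(3q/\rho)\leq\delta/8$. Put
\[
u=(w-s)/q \qquad\text{and}\qquad \beta=\lfloor\rho w/(2|I|)\rfloor.
\]
Then
\[
w=qu+s,\qquad n\leq w/2,\qquad hs\leq w/2,\qquad
\sigma\leq\rho w\leq s/12,\qquad s\leq u.
\]
For large $w$, the number $|V|=|I|n$ is large and $\beta\geq\rho|V|/(2|I|^2)$.
Hence the digraph $F$ and the graph $Y$ exist. Lemma~\ref{lem:structure} gives
$\omega(Y)\leq qu+\sigma$. The function $t\mapsto(3qw/t)^t$ increases on
$(0,w]$, so by Lemma~\ref{lem:pieces} the number of pieces of each hyperedge is
at most
\[
(3qw/\sigma)^\sigma\leq(3q/\rho)^{\rho w}\leq\exp(s/8).
\]

We use the Gilbert--Varshamov greedy code. By Hoeffding's inequality, a Hamming
ball of radius $s/4$ in $\{0,1\}^s$ has at most $2^s\exp(-s/8)$ elements. So
there are at least $\exp(s/8)$ words at pairwise distance more than $s/4$. Let
each word choose one element from each of $s$ disjoint pairs. We obtain at least
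$\exp(s/8)$ subsets of size $s$ of a set of size $2s$, any two of which share at
most $3s/4$ elements. Call them \emph{code sets}.

The graph $Z$ is obtained from $Y$ as follows.
\begin{itemize}
\item Add a clique $K$, partitioned into sets $Q_e$ of size $2s$, for $e\in\E$,
and sets $R_i$ of size $ks$, for $i\in I$.
\item For every region $i$, add all edges between $R_i$ and $X_i$.
\item Give distinct code sets in $Q_e$ to the pieces of $e$. For a piece $P$,
let $A(P)$ consist of its code set and $qu-\omega(P)\leq\sigma$ further vertices
of $Q_e$. Add all edges between $A(P)$ and $P$.
\end{itemize}
Thus $|A(P)|=w-\omega(P)$, and distinct pieces $P,P'$ of the same hyperedge
satisfy
\begin{equation}
\label{eq:code}
|A(P)\cap A(P')|\leq3s/4+2\sigma\leq s-\sigma.
\end{equation}

The graph $Z-K=Y$ is $2K_2$-free by Lemma~\ref{lem:structure}. Consider a clique
$C\cup S$ of $Z$, with $C\subseteq V(Y)$ and $S\subseteq K$. If $S$ is empty,
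its size is at most $qu+\sigma\leq w$. If $C$ meets at most one region, its size
is at most $n+hs\leq w$. In the remaining case, $S$ avoids every $R_i$, and $S$
can meet $Q_e$ only if $e$ contains all the regions met by $C$. Hence
$S\subseteq Q_e$ for a single $e$, and every vertex of $C$ lies in a piece $P$
of $e$ with $S\subseteq A(P)$. If $C$ lies in one piece $P$, then
$|C|+|S|\leq\omega(P)+|A(P)|=w$. If $C$ meets two pieces, then \eqref{eq:code}
gives $|C|+|S|\leq(qu+\sigma)+(s-\sigma)=w$. This proves the first assertion.

Given $J$, choose $\varphi_J\colon K\to J$ so that each $R_i$ has at least $s$
vertices of every colour in $J$, and so that all of $Q_e$ has colour $c$
whenever $e$ has type $c\in J$. Consider a $k$-colouring of $Z$ extending
$\varphi_J$, and apply Lemma~\ref{lem:colouring}. Some colour $c$ is given to at
least $|I|/k$ regions. More than $2k|I|$ hyperedges of type $c$ consist of such
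regions, so one of them, say $e$, is not spoiled. Let $C$ be a full clique of
$e$ of colour $c$.

If $c\in J$, take a piece $P$ of $e$ with $|C\cap P|=\omega(P)$. Then
$(C\cap P)\cup A(P)$ is a monochromatic clique of size $w$. If $c\notin J$, take
any $i\in e$. The clique $(C\cap X_i)\cup R_i$ has $u\geq s$ vertices of colour
$c$ and at least $s$ vertices of each colour in $J$.
\end{proof}

We now glue copies of $Z$ along cliques. Auxiliary graphs attached along cliques
were used to constrain colourings of maximal cliques, without creating forbidden
holes, by Mac\^edo Filho, Machado and de Figueiredo~\cite{MMF}, and in iterated
form by Charbit et al.~\cite{CPTT}. Here each round of gluing forces one more
colour to appear many times on a single clique.

\begin{theorem}
\label{thm:holes}
For every $k$ there is a graph with at least one edge that has no $k$-division
and no hole of length at least~7.
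\end{theorem}
\begin{proof}
We may assume that $k\geq2$. Let $h$ be given by Lemma~\ref{lem:gadget}, let $w$
be a sufficiently large multiple of $4k^2h^k$, and put $s_j=w/(kh^j)$ for
$0\leq j\leq k$. For $1\leq j\leq k$, apply Lemma~\ref{lem:gadget} with
$\delta=1/(kh^j)$. This gives a graph $Z_j$ with a clique $K^j$ of size
$hs_j=s_{j-1}$. Define graphs $G_0,\ldots,G_k$ as follows.
\begin{itemize}
\item $G_0$ is the complete graph on $w$ vertices.
\item To obtain $G_j$ from $G_{j-1}$, take a new copy of $Z_j$ for every
bijection from $K^j$ to a clique of $G_{j-1}$, and identify the copy of $K^j$
with that clique according to the bijection.
\end{itemize}

Gluing along a clique creates no clique and no hole that is not contained in one
of the two glued graphs. Hence every clique and every hole of $G_k$ lies in
$G_0$ or in a copy of some $Z_j$. In particular, $\omega(G_k)=w$. A hole of
$Z_j$ has at most two vertices in $K^j$, and if it has two they are consecutive.
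A hole of length at least~7 would therefore contain an induced path on five
vertices in $Z_j-K^j$, and so an induced $2K_2$. Thus $G_k$ has no such hole.

Suppose that $G_k$ has a $k$-division. We show by induction on $j$ that $G_j$
has a clique containing $s_j$ vertices of each of $j+1$ distinct colours. For
$j=0$ this is the pigeonhole principle. Let $j\geq1$, take such a clique in
$G_{j-1}$, and let $J$ be the corresponding set of $j$ colours. Each colour of
$J$ appears at least $s_{j-1}=|K^j|$ times on the clique. So one of the attached
copies of $Z_j$ has $K^j$ coloured according to $\varphi_J$. There is no
monochromatic clique of size $w$, and Lemma~\ref{lem:gadget} supplies the
required clique in this copy. For $j=k$ we obtain $k+1$ distinct colours, a
contradiction.
\end{proof}

A graph is \emph{minimally non-$k$-divisible} if it is not $k$-divisible but all
its proper induced subgraphs are. Ho\`ang~\cite{Hoang} conjectured that, for
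$k=2$, no such graph has a clique cutset. The corresponding statement for five
or more colours is false.

\begin{corollary}
\label{cor:cutset}
For every $k\geq5$, some minimally non-$k$-divisible graph has a clique cutset.
\end{corollary}
\begin{proof}
We first check that the graphs $Z$ of Lemma~\ref{lem:gadget} are 5-divisible.
Let $H$ be an induced subgraph of $Z$ with an edge. Split $V(H)\cap K$, if it is
non-empty, into one vertex and the rest. If $H-K$ has no edge, keep it as one
set. If it has an edge $xy$, split it into the neighbours of $x$, the other
neighbours of $y$, and the remaining vertices. The last set is stable because
$H-K$ is $2K_2$-free. Each of these at most five sets has clique number less
than $\omega(H)$.

Now let $H$ be a minimally non-$k$-divisible induced subgraph of $G_k$. It is
connected, since $k$-divisions of its components with an edge would combine into
one of $H$. If $H$ had no clique cutset, it would lie in $G_0$ or in a copy of
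some $Z_j$, and would be 5-divisible.
\end{proof}

\section{Forbidding an induced tree}
\label{sec:tree}

For Conjecture~\ref{conj:forest} we keep the vertices of $Y$ and change its
edges. A cycle of label inequalities makes the full cliques maximum. The regions
are arranged along the edges of a triangle-free graph, so that every
neighbourhood is covered by four induced subgraphs of $Y$. The colouring step
uses the standard lower bound for arc colourings of digraphs~\cite{HE}.

\begin{theorem}
\label{thm:tree}
For every $k$ there is an $S_{65}$-free graph with at least one edge that has no
$k$-division.
\end{theorem}
\begin{proof}
Let $D$ be an orientation of a triangle-free graph with chromatic number greater
than $2^k$, for instance a Mycielski graph~\cite{Mycielski}. Let $t$ be its
number of arcs. Put $p=2k$ and $q=4p$. Apply Lemma~\ref{lem:random} with $r=q$,
$m=1$, $d=2k$ and $\gamma=1/(kt)$ to a large set $I$ whose size is a multiple of
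$t$. Partition $I$ into \emph{bundles} $I_a$ of equal size, one for each arc $a$
of $D$.

For a vertex $z$ of $D$, let $I_z^-$ be the union of the bundles of the arcs
entering $z$, and let $I_z^+$ be the union of the bundles of the arcs leaving
$z$. Call these sets \emph{sides}. Note that no side meets both $I_z^-$ and
$I_z^+$. Cut each hyperedge into four consecutive \emph{blocks} of $p$ regions.
Let $\E$ consist of the hyperedges for which, for some $z$, blocks 1 and 3 lie
in $I_z^-$ and blocks 2 and 4 lie in $I_z^+$.

Take $u$ large, put $\beta=\lfloor u/(4|I|)\rfloor$, and construct $Y$ from
$\E$. The digraph $F$ exists because $\beta/|V|$ is bounded away from zero as
$u$ grows. We have $n=pu$ and $2\sigma\leq u<pu$. Define a graph $G$ on $V(Y)$
as follows.
\begin{itemize}
\item Two vertices whose regions lie in a common side are adjacent if, and only
if, they are adjacent in $Y$.
\item Suppose that the regions of $x$ and $y$ lie in blocks $j$ and $j+1$,
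respectively, of a hyperedge $e\in\E$, with indices modulo~4. Then $x$ and $y$
are adjacent if, and only if, $T_e(x)\leq T_e(y)$.
\item There are no other edges.
\end{itemize}
The first two rules concern disjoint sets of pairs, and the hyperedge in the
second rule is unique. Every full clique of $Y$ is also a clique of $G$.

We first prove that $\omega(G)=4pu$, so that the full cliques are maximum. Let
$C$ be a non-empty clique of $G$. The arcs of $D$ whose bundles are met by $C$
pairwise share an end. As $D$ has no triangle, they have a common end $z$. Write
$C=C^-\cup C^+$, according to whether the region of a vertex lies in $I_z^-$ or
in $I_z^+$. Both parts are cliques of $Y$.

Call a part \emph{large} if it has more than $pu+\sigma$ vertices. By
Lemma~\ref{lem:structure}, a large part has all but at most $\sigma$ of its
vertices in one layer. A layer uses $u$ cells in each of its regions, and at
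most $2p$ regions of any side. So a large part has at most $2pu+\sigma$ vertices
and meets more than $p$ regions. If one of the two parts is not large, then
$|C|\leq3pu+2\sigma<4pu$.

Suppose that both parts are large. All edges between them come from the second
rule, so every region met by $C^-$ is linked to every region met by $C^+$.
By~($*$), any two regions of the first kind and any two of the second lie in a
common hyperedge. Two regions determine this hyperedge, so a single hyperedge
$e$ contains all regions met by $C$. Each part meets at least two blocks of $e$,
and the blocks met by $C^-$ differ in parity from those met by $C^+$. Thus $C$
meets all four blocks. For any $x_1,\ldots,x_4\in C$ with $x_j$ in block $j$, we
have
\[
T_e(x_1)\leq T_e(x_2)\leq T_e(x_3)\leq T_e(x_4)\leq T_e(x_1).
\]
Hence $C$ lies in one layer, and $|C|\leq4pu$.

Next, consider any $k$-colouring of $G$, and colour the regions by
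Lemma~\ref{lem:colouring}. Give each arc $a$ of $D$ a most frequent colour among
the regions of $I_a$. Some vertex $z$ has an entering arc and a leaving arc of
the same colour $c$. Otherwise, assigning to each vertex the set of colours on
its leaving arcs would properly colour $D$ with at most $2^k$ colours. Each of
$I_z^-$ and $I_z^+$ therefore contains at least $|I|/(kt)$ regions of colour
$c$. By the choice of the hypergraph, more than $2k|I|$ members of $\E$ consist
of regions of colour $c$. One of them is not spoiled, and it has a monochromatic
full clique. So $G$ has no $k$-division.

Finally, we prove that $G$ is $S_{65}$-free. A stable set whose regions lie in
one side meets at most two cells, since three such cells would form a triangle
in $F$. The neighbours of the vertices in the bundle of an arc $zz'$ have their
regions in the four sides $I_z^-,I_z^+,I_{z'}^-,I_{z'}^+$. A stable set of such
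neighbours therefore meets at most eight cells.

Suppose that $G$ contains an induced $S_{65}$. The 65 neighbours of its centre
meet at most eight cells, so nine of them lie in one cell $v$. The nine leaves
adjacent to these vertices also meet at most eight cells, so two of them lie in
one cell $v'\neq v$. We obtain an induced $2K_2$ whose two edges run between the
cells $v$ and $v'$. But the adjacency between two cells of $G$ is complete, or
empty, or given by one inequality between labels. The first two cases give no
such $2K_2$, and the third is excluded by~\eqref{eq:chain}.
\end{proof}

\section{Final considerations}
\label{sec:final}

The failure of divisibility in Theorem~\ref{thm:holes} does not come from a
large chromatic number. Wagon~\cite{Wagon} proved that $2K_2$-free graphs
satisfy $\chi\leq\binom{\omega+1}{2}$, and the chromatic number of a graph
obtained by gluing along a clique is the larger of those of its two parts. Hence
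every induced subgraph of $G_k$ satisfies $\chi\leq\omega+\binom{\omega+1}{2}$,
whatever the value of $k$.

Conjecture~\ref{conj:holes} is true for $\ell=4$, since chordal graphs are
perfect. The only remaining cases are $\ell=5$ and $\ell=6$. For $\ell=5$,
Sivaraman~\cite{Sivaraman} conjectured that two colours suffice, which is a
special case of the conjecture on odd holes. The graph $Y$ in the proof of
Lemma~\ref{lem:gadget} shows that these conjectures cannot hold with a constant
factor to spare. All its holes have length~4, its clique number is at most
$qu+\sigma$, and every $k$-colouring has a monochromatic clique of size $qu$,
where $\sigma/(qu)$ can be made arbitrarily small. Holes of length 5 or 6 can
arise only once the clique $K$ is attached.

We made no attempt to minimise the tree in Theorem~\ref{thm:tree}. It would be
interesting to determine the forests for which Conjecture~\ref{conj:forest}
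holds, and to decide whether forbidding both a forest and all long holes bounds
divisibility.

\end{document}
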